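# Bond alternation of the infinite carbon chain with long-range Coulomb repulsion: rigorous many-body bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove matching upper and lower bounds on the Peierls distortion of the infinite carbon chain in the two-band Pariser–Parr–Pople model, with electron correlation treated exactly. Let $\lambda$ be the electron–lattice coupling, $g$ the strength of the Coulomb tail, and $R$ the Ohno radius in bond lengths. For any $g>0$, large $R$, and $R^{-1/12}\le\lambda\le c_0/\ln R$, the bond alternation equals $R^{-1}\lambda^{5/2}\exp[-\sqrt{\pi\ln(1/\lambda)/g}\,]$ up to constant factors. We also obtain the condensation energy. In the same model the local density approximation (LDA) gives an alternation of order $e^{-1/\lambda}$, and restricted Hartree–Fock (RHF) theory gives at least a constant times $\lambda/R$. The LDA is therefore too small by an exponentially large factor, and RHF is too large by a factor that also diverges as $\lambda\to0$.

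## I. Introduction

A linear chain of $sp$-bonded carbon atoms has two degenerate $\pi$ bands, both half filled when the bonds are equal. The chain can lower its energy by alternating long and short bonds, but the calculated distortion depends strongly on the method. Abdurahman, Shukla and Dolg [1] found a bond-length difference of 0.040 Å in the LDA, 0.151 Å with coupled-cluster theory, and 0.186 Å in RHF. They concluded that the LDA seriously underestimates Peierls distortions. Diffusion Monte Carlo later gave 0.136(2) Å and the same ordering [2]. Calculations with hybrid functionals point to long-range exchange as the missing ingredient [3].

These calculations do not show how the errors of the two approximations scale, and the available theorems do not either. Kennedy and Lieb [4] treated noninteracting electrons. Lieb and Nachtergaele [5] proved that the optimal geometry of a closed-shell Peierls–Hubbard ring has period at most two, without determining the amplitude. The closest rigorous result is that of Mastropietro [6]. For spinless fermions with a weak nearest-neighbor repulsion, he constructed a local minimum whose amplitude is a power of the coupling.

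Field theory, which assumes a continuum description, predicts more. Repulsion should replace the exponential Peierls law by a power law [7,8], as discussed for the four-flavor case of nanotubes by Chen *et al.* [9]. A $1/r$ tail should produce exponentials of the square root of a logarithm [10]. The form of our result can be anticipated from these works.

Here we prove such a law for the lattice Hamiltonian itself, in the infinite-chain limit. The theorem includes spin, both $\pi$ bands, and an unscreened Coulomb tail of arbitrary strength. It concerns the global minimum over the alternation and bounds it from both sides. For carbon it gives

$$\delta_{\rm LDA}\asymp e^{-1/\lambda}\quad\ll\quad \delta_*\asymp\frac{\lambda^{5/2}}{R}\,e^{-\sqrt{\pi\ln(1/\lambda)/g}}\quad\ll\quad\frac{\lambda}{R}\lesssim\delta_{\rm RHF}.$$

The main restriction is that $R$ must be large, which means that the on-site repulsion is small compared with the bandwidth.

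Section II defines the model and reduces it to a tractable finite ring. Section III contains the theorems, and Section IV the conclusions.

## II. Applied methods and technical details

### A. Model

Each atom carries $N$ spin-orbitals $\alpha$, with $N$ even. Carbon has $N=4$ and polyacetylene has $N=2$. Lengths are in units of the mean bond length $a$, and energies in units of twice the mean hopping $t_0$. On a ring with an even number $M$ of atoms,

$$H_M=H_0+\delta D+\frac1{2M}\sum_{p\ne0}\hat V(p)\,\rho_p^\dagger\rho_p ,$$

$$H_0+\delta D=-\frac12\sum_{x,\alpha}[1+(-1)^x\delta]\,(c^\dagger_{x\alpha}c_{x+1,\alpha}+{\rm h.c.}).$$

Here $\rho_p=\sum_xe^{-ipx}q_x$ and $q_x=\sum_\alpha(c^\dagger_{x\alpha}c_{x\alpha}-\frac12)$. The repulsion has the Ohno form [11],

$$V(x)=\frac{g}{\sqrt{x^2+R^2}},\qquad \hat V(p)=2g\sum_{n\in\mathbb Z}K_0(R|p+2\pi n|),$$

where $g=e^2/2t_0a$, $R=e^2/Ua$, and $U$ is the on-site repulsion.

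Let $e(\delta)$ be the ground-state energy per atom of the neutral chain as $M\to\infty$. As in Ref. [1], we use a two-atom cell. We minimize

$$F(\delta)=e(\delta)+\frac{N\delta^2}{2\pi\lambda},\qquad 0\le\delta\le1 .$$

The second term is the $\sigma$-bond elastic energy, and $\delta$ is proportional to $r_{\rm single}-r_{\rm triple}$. The condensation energy is $E_{\rm cond}=F(0)-\min F$.

The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $N$ and $g$. We take $R$ large and set

$$\epsilon=\tfrac1{500},\quad \ell=R^{6/5},\quad P=R^{-1+2\epsilon},\quad \Lambda=R^{-1/5},\quad \eta=R^{-2.36}.$$

We fix $L\equiv2\pmod 4$ with $|L-R^{8/5}|\le2$. A quantity is *negligible* if it is $O(R^{-n})$ for every $n$ (per atom, for energies). Let $E_0$ be the lowest eigenvalue of $H_0$, and put $T=H_0-E_0$.

### B. Reduction to a finite ring

Cutting a bond costs far more than the energies of interest, so ordinary subadditivity is too crude. We proceed in three steps.

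**Lemma 1.** Let $M\ge L$ and $y$ be even, and let

$$O_z=\sum_xf(x-z)\,(c^\dagger_{x\alpha}c_{x+y,\beta}-\tfrac12\delta_{y0}\delta_{\alpha\beta}).$$

Then

$$\sum_zO_z^\dagger O_z\lesssim\|\hat f\|_\infty^2\,(T+MP^2)\ln R+M\sup_{|p|>P}|\hat f(p)|^2 .$$

*Proof.* By Plancherel's theorem, convolving operators $o_x$ with $f$ multiplies $\sum_x o_x^\dagger o_x$ by at most $\|\hat f\|_\infty^2$. This accounts for the last term, so we may assume that $\hat f$ vanishes for $|p|>P$.

Let $d(k)$ be the distance from $k$ to $\pm\pi/2$. Divide the momenta into the shell $d\le2P$, with index $0$, and the shells $2^jP<d\le2^{j+1}P$, with index $j\ge1$. Split each shell with $j\geq1$ into its filled and empty parts. The component $c_{S,x}$ of the field in a shell $S$ of index $j$ obeys $\|c_{S,x}\|^2\lesssim2^jP$.

A term $o_x=c^\dagger_{S,x\alpha}c_{S',x+y,\beta}$ survives the convolution only if $|j-j'|\le1$. If $j,j'\ge1$, the two shells must also be both filled or both empty. There are three cases.

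- If one index is $0$, then $\|o_x\|\lesssim P$.
- If both shells are empty, then $\sum_xo_x^\dagger o_x$ is at most $C2^jP$ times the number of particles in $S'$. This is at most $C$ times the part of $T$ in $S'$.
- If both are filled, anticommute the fields and argue in the same way with holes. The anticommutators sum to $\delta_{\alpha\beta}[\frac12\delta_{y0}+O(P)]$, because $k\to k+\pi$ exchanges filled and empty states and preserves $e^{iky}$.

Cauchy–Schwarz over the $O(\ln R)$ pairs of shells finishes the proof. ∎

Next write $V(x)=\frac{2g}{\sqrt\pi}\int_0^\infty e^{-s^2(R^2+x^2)}ds$. Let $\tilde V$ be the part with $1/\ell\le s\le R^{-1+\epsilon}$. Its interaction energy, including the $p=0$ term, is

$$g\int_{1/\ell}^{R^{-1+\epsilon}}\frac{ds}{s}\,e^{-s^2R^2}\int_0^Mdz\,\Big[\sum_xw_s(z-x)q_x\Big]^2, \tag{1}$$

where $w_s(z)=s\sqrt{2/\pi}\,e^{-2s^2z^2}$, periodized. Up to negligible terms its Fourier transform is

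$$u(p)=2g\int_{1/\ell}^{R^{-1+\epsilon}}\frac{ds}s\,e^{-s^2R^2-p^2/4s^2}.$$

We have $u\lesssim\ln R$ and $u(p)\le2gK_0(R|p|)$. Moreover, $u(p)\gtrsim1$ for $|p|\le1/R$, and $u(p)$ is negligible for $|p|>P$.

Let $\tilde E_M$ be the lowest energy with interaction (1), over all particle numbers, and let $\tilde e=\lim\tilde E_M/M$.

**Lemma 2.** $|e(\delta)-\tilde e(\delta)|\lesssim\eta$.

*Proof.* Since $V-\tilde V$ is positive definite, $e\ge\tilde e$.

For the converse we use spin reflection positivity [12]. Let $A$ and $C_z$ be real symmetric matrices. The lowest eigenvalue of

$$A\otimes1+1\otimes A+\sum_z(C_z\otimes1-1\otimes C_z-h_z)^2$$

is smallest at $h=0$. At $h=0$, some ground state is a positive semidefinite matrix.

Our Hamiltonian takes this form after the transformation $c_{x\alpha}\to(-1)^xc^\dagger_{x\alpha}$ for $\alpha>N/2$. A positive semidefinite ground state has nonzero trace, and hence a neutral component. That component is itself a ground state, which we call $\Psi$.

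Let $G=\sum_xf_xq_x$, with $f_x=\cos px$ or $\sin px$ and $|p|\le1/R$. Shifting $q_x$ by a small multiple of $f_x$ in (1) cannot lower the ground-state energy. Hence $G\Psi$ is orthogonal to the ground space, and

$$\sum_n\frac{|G_{n0}|^2}{E_n-\tilde E_M}\lesssim\frac{M}{u(p)}\lesssim M .$$

The double commutator gives $\sum_n|G_{n0}|^2(E_n-\tilde E_M)\lesssim Mp^2$. By Cauchy–Schwarz, $\langle\rho_p^\dagger\rho_p\rangle\lesssim M|p|$.

Now use $\Psi$ as a trial state for $H_M$. The part of $V$ with $s>R^{-1+\epsilon}$ is negligible. The part with $s<1/\ell$ is negligible for $|p|>1/R$, and otherwise costs per atom at most

$$C\int_0^{1/\ell}\frac{ds}s\int|p|\,e^{-p^2/4s^2}dp\lesssim\ell^{-2}\le\eta .\qquad∎$$

The same estimate with $\ell\to\infty$ at fixed $R$ shows that the limit defining $e(\delta)$ exists.

**Lemma 3.** For $0\le\delta\le1/R$, $\ |\tilde e(\delta)-\tilde E_L(\delta)/L|\lesssim\eta$.

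*Proof.* Let $M=2^nL$. The Fermi sea has interaction energy $O(MR^{-2})$. Diagonalizing the quadratic operator $T/2+\delta D$ bounds it below by $-CMR^{-2}\ln R$. Since (1) is nonnegative, every ground state satisfies

$$\langle T\rangle\lesssim MP^2. \tag{2}$$

We compare a ring of $2M$ atoms with two rings of $M$ atoms, using a slow twist in the spirit of Ref. [13]. Let $\theta(x)$ rise smoothly, on the scale $\ell$, from $0$ at $x=M-\ell$ to $1$ at $x=M$. We call this interval the seam. With the Pauli matrix $\sigma_1$, define

$$\begin{pmatrix}d_{x,1}\\ d_{x,2}\end{pmatrix}=e^{\pm i\pi\theta(x)(1-\sigma_1)/2}\begin{pmatrix}c_x\\ c_{x+M}\end{pmatrix},\qquad 1\le x\le M .$$

At $x=M$ the matrix equals $\sigma_1$. The hopping on the long ring therefore becomes the hopping on two short rings, apart from phases $O(1/\ell)$ on the bonds of the seam.

Use the ground state of either system as a trial state for the other. Average over the two signs and over all even translations of the seam. The terms linear in the phases cancel, so the hopping energies differ by $O(1/\ell)$.

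In (1), the two interactions agree up to negligible terms when $z$ is farther than $\ell R^\epsilon$ from the seam. For the remaining $z$, discard the nonnegative terms of the Hamiltonian whose ground state is being used. The terms of the other Hamiltonian are squares of a bounded number of operators $O_z$. These live either on the long ring, with $y=0$ or $M$, or on a short ring with $2N$ flavors and $y=0$.

In each case $f$ is $w_s$ times a function that is smooth on the scale $\ell$. Thus $\|\hat f\|_\infty\lesssim1$, and $\hat f$ is negligible for $|p|>P$. By Lemma 1 and (2), the translation average of each square is $O(P^2\ln R)$. The $s$ integral contributes another factor $\ln R$. Therefore

$$|\tilde E_{2M}-2\tilde E_M|\lesssim\ell^{-1}+\ell R^\epsilon P^2\ln^2R .$$

Divide by $2M$ and sum over $n$. The result is $O(R^{-2.39}\ln^2R)$. ∎

### C. Low-energy states of the ring

We now work on the ring of $L$ atoms. At negligible cost, replace (1) by

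$$W=\frac1{2L}\sum_{|p|\le P}u(p)\rho_p^\dagger\rho_p .$$

Let $a_{\pm,\kappa}$ annihilate an electron of momentum $\pm(\pi/2+\kappa)$, where $\kappa\in\frac{2\pi}L(\mathbb Z+\frac12)$. Let $n_\kappa$ count particles for $\kappa>0$ and holes for $\kappa<0$. With a suitable phase for $a_-$, and with sums over flavors and branches understood,

$$T=\sum\sin|\kappa|\;n_\kappa,\qquad D=\sum\cos\kappa\;(a^\dagger_{-,-\kappa}a_{+,\kappa}+{\rm h.c.}).$$

Define $\mathcal K=\sum|\kappa|n_\kappa$, so that $\frac2\pi\mathcal K\le T\le\mathcal K$.

Every term of $D$ creates or destroys a particle–hole pair. If $G$ is a sum of such pair annihilators with weights $f_\kappa$, Cauchy–Schwarz gives

$$\|G\Phi\|\le\Big(\sum|f_\kappa|^2/|\kappa|\Big)^{1/2}\|\mathcal K^{1/2}\Phi\|. \tag{3}$$

Letting $\kappa$ range without bound gives the Luttinger Fock space. The subspace $\mathcal K\le2\Lambda$ is common to the two spaces, and $\rho_p$ acts on it identically in both for $|p|\le P$. Let $\mathcal F$ denote the subspace $\mathcal K\le\Lambda$.

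We use the following exact bosonization identities in the Luttinger space [14]. For $p>0$ put $n_p=pL/2\pi$. There are canonical bosons $b_{\pm p\alpha}$ and integer charges $Q_{\pm\alpha}$ such that

$$\mathcal K=\sum p\,b^\dagger b+\frac\pi L\sum Q^2,\qquad \rho_p=\sqrt{n_p}\sum_\alpha B_{p\alpha},\qquad B_{p\alpha}=b_{+p\alpha}+b^\dagger_{-p\alpha}.$$

As a quadratic form on $\mathcal F$, the operator $\sum(a^\dagger_{-,-\kappa}a_{+,\kappa}+{\rm h.c.})$ equals

$$D_\Lambda=A\sum_\alpha\int_0^L\big[Z_\alpha(x)e^{i\phi_\alpha(x)}+{\rm h.c.}\big]dx,$$

$$i\phi_\alpha(x)=\sum_{0<p\le\Lambda}n_p^{-1/2}(e^{ipx}B_{p\alpha}-{\rm h.c.}),\qquad A=\frac1L\exp\sum_{0<p\le\Lambda}\frac1{n_p}.$$

The cutoff is exact because $\mathcal F$ contains no bosons with $p>\Lambda$. The unitary $Z_\alpha(x)$ commutes with the bosons and with $Z_\beta$ for $\beta\ne\alpha$. It changes $(Q_{+\alpha},Q_{-\alpha})$ by $(-1,1)$, and is independent of $x$ when $Q_{+\alpha}+Q_{-\alpha}=0$.

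Rotate the flavors so that $\nu=1$ is the symmetric combination. Only this mode enters $W$. Put $\zeta_{p1}=(1+Nu(p)/\pi)^{-1/2}$ for $p\le P$, and $\zeta_{p\nu}=1$ in all other cases. The Bogoliubov transformation $B_{p\nu}=\sqrt{\zeta_{p\nu}}\,(\beta_{+p\nu}+\beta^\dagger_{-p\nu})$ gives

$$\mathcal K+W=E_*+\mathcal E,\qquad \mathcal E=\sum\frac p{\zeta_{p\nu}}\beta^\dagger\beta+\frac\pi L\sum Q^2+\frac{u(0)}{2L}\rho_0^2\ \ge0 .$$

Here $E_*=\sum_{p>0}p(\zeta_{p1}^{-1}-1)\lesssim LR^{-2}$. We also have

$$\mathcal K\le\mathcal E+E_*,\qquad W\lesssim(\mathcal K+LP^2)\ln R. \tag{4}$$

For $\delta\le1/R$ and $\Phi\in\mathcal F$ with $\|\Phi\|\le1$, apply (3) with $f_\kappa=1-\cos\kappa$ and $|\kappa|\le\Lambda$. Together with (4) this gives

$$\delta\,|\langle D-D_\Lambda\rangle_\Phi|+\langle\mathcal K-T\rangle_\Phi\lesssim\Lambda^2\langle\mathcal E\rangle_\Phi+L\eta. \tag{5}$$

The effect of the repulsion is carried by the function

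$$\chi(m)=\exp\Big[\frac2N\int_m^\infty\frac{1-\zeta(p)}p\,dp\Big],\qquad \zeta(p)=\Big[1+\frac{2Ng}\pi K_0(pR)\Big]^{-1/2}.$$

It is decreasing, and $\chi(1/R)\lesssim1$. Choose $c_1\le1$ so that $\zeta(p)\le\frac12$ for $p\le c_1/R$. Then

$$J^{1/N}\le\frac{\chi(m/J)}{\chi(m)}\le J^{2/N}\qquad(J\ge1,\ m\le c_1/R). \tag{6}$$

For $p\ge\sqrt\eta$, the difference $\zeta_{p1}-\zeta(p)$ is negligible. Comparing sums with integrals therefore gives

$$A\exp\Big[-\sum_{m<p\le\Lambda}\frac{N-1+\zeta_{p1}}{Nn_p}\Big]\asymp m\sqrt{\chi(m)}\qquad(\sqrt\eta\le m\le\Lambda). \tag{7}$$

We call $m$ *admissible* if $\sqrt\eta\le m\le c_1/R$.

**Lemma 4.** For admissible $m$ and $\Phi\in\mathcal F$ with $\|\Phi\|\le1$,

$$|\langle D_\Lambda\rangle_\Phi|\lesssim Lm\sqrt{\chi(m)}+\big[L\,(\chi(m)+\ln R)\,\langle\mathcal E\rangle_\Phi\big]^{1/2}.$$

*Proof.* Choose $m=m_0<m_1<\dots<m_r=\Lambda$ with successive ratios between 2 and 4. Write $\phi_\alpha(x)=\sum_j\phi_j$, where $\phi_0$ contains the momenta $p\le m$ and $\phi_j$ contains $m_{j-1}<p\le m_j$.

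For $j\ge1$ we have $\phi_j=\sigma_j(a_j+a_j^\dagger)$. Here $\sigma_j\asymp1$, and $a_j(x)$ is a normalized combination of the $\beta$'s in shell $j$. Its squared coefficients are $O(1/m_jL)$, and each mode of the shell has energy at least $m_j/4$. If $\mathcal E_j$ is the part of $\mathcal E$ in the shell, it follows that

$$\int_0^L\|a_j(x)\Phi\|^2dx\lesssim m_j^{-2}\langle\mathcal E_j\rangle_\Phi. \tag{8}$$

With $v_j=e^{-\sigma_j^2/2}$, telescope:

$$e^{i\phi_\alpha}=e^{i\phi_0}\prod_{i\ge1}v_i+\sum_{j\ge1}e^{i(\phi_0+\dots+\phi_{j-1})}\,(e^{i\phi_j}-v_j)\prod_{i>j}v_i .$$

By (7), $A\prod_{i>j}v_i\asymp m_j\sqrt{\chi(m_j)}$. The first term thus contributes $O(Lm\sqrt{\chi(m)})$.

Let $\Pi_j$ project onto the vacuum of $a_j(x)$. It commutes with $Z_\alpha$ and with the lower shells, and $\Pi_j(e^{i\phi_j}-v_j)\Pi_j=0$. The expectation of $Z_\alpha e^{i(\phi_0+\dots+\phi_{j-1})}(e^{i\phi_j}-v_j)$ is therefore at most

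$$4\|(1-\Pi_j)\Phi\|\le4\|a_j\Phi\|$$

in modulus. By (8), shell $j$ contributes at most $C[L\chi(m_j)\langle\mathcal E_j\rangle]^{1/2}$. Finally, apply Cauchy–Schwarz and use $\sum_j\chi(m_j)\lesssim\chi(m)+\ln R$, which follows from (6). ∎

**Lemma 5.** For admissible $m$ there is a unit vector $\Phi\in\mathcal F$ with

$$\langle\mathcal E\rangle_\Phi\lesssim Lm^2,\qquad \langle D_\Lambda\rangle_\Phi\le-cLm\sqrt{\chi(m)} .$$

*Proof.* For the charges take $\prod_\alpha2^{-1/2}(1-Z_\alpha)|0\rangle$. This costs $O(1/L)$ and gives $\langle Z_\alpha\rangle=-\frac12$.

For each $(p,\nu)$ take the two-mode squeezed vacuum with

$$\langle B_{p\nu}^\dagger B_{p\nu}\rangle=z_{p\nu}=\min(\zeta_{p\nu},\,p/m).$$

It differs from the ground state only if $\omega=p/\zeta_{p\nu}<m$. It then costs $\frac\omega2(\frac\omega m+\frac m\omega-2)\le\frac m2$. There are $O(Lm)$ such modes, which proves the energy bound.

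Furthermore,

$$\langle e^{i\phi_\alpha}\rangle=\exp\Big[-\sum_{p\le\Lambda,\,\nu}\frac{z_{p\nu}}{Nn_p}\Big].$$

The terms with $p\le m$ sum to at most 1, so (7) gives the bound on $D_\Lambda$.

It remains to project onto $\mathcal F$. The occupations of $b_{+p\nu}$ and $b_{-p\nu}$ are equal and geometrically distributed, with mean $\bar n=(z+z^{-1}-2)/4$. This mean vanishes for $p>P$ and satisfies $p\bar n\lesssim P$ otherwise. Hence, for small $c$,

$$\langle e^{c\mathcal K/P}\rangle\lesssim2^{NLP}.$$

Since $\Lambda/P$ exceeds $LP$ by a power of $R$, the component outside $\mathcal F$ is negligible, even when weighted by $\mathcal K$. By (4) and $\|D_\Lambda\|\lesssim L\Lambda$, projecting and normalizing preserves both estimates. ∎

## III. Results and discussions

### A. Correlated chain

**Theorem 1.** Fix an even $N\ge2$ and any $g>0$. There are $c_0>0$ and $R_0$ such that, for $R\ge R_0$ and

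$$R^{-1/(3N)}\le\lambda\le c_0/\ln R,$$

every minimizer $\delta_*$ of $F$ satisfies

$$\delta_*\asymp\frac{\lambda^{(N+1)/2}}R\,e^{-\sqrt{\pi\ln(1/\lambda)/g}},\qquad E_{\rm cond}\asymp\frac{\lambda^N}{R^2}\,e^{-2\sqrt{\pi\ln(1/\lambda)/g}} .$$

*Proof.* Put $e_*=(E_0+E_*)/L$. We first prove that, for $0\le\delta\le1/R$ and admissible $m$,

$$e(\delta)\le e_*-c\,\delta m\sqrt{\chi(m)}+Cm^2, \tag{9}$$

$$e(\delta)\ge e_*-C\big[\delta m\sqrt{\chi(m)}+\delta^2(\chi(m)+\ln R)+\eta\big]. \tag{10}$$

By Lemmas 2 and 3 it suffices to prove these for $\tilde E_L/L$. Inequality (9) follows from Lemma 5 and (5).

For (10) we localize in $\mathcal K$, as in Ref. [15]. Choose $\vartheta_1,\vartheta_2\ge0$ with $\vartheta_1^2+\vartheta_2^2=1$ and Lipschitz constants $O(1/\Lambda)$. Let $\vartheta_1=1$ below $\Lambda/2$ and $\vartheta_1=0$ above $\Lambda$. For a unit vector $\Psi$ of the lattice model, put $\Psi_i=\vartheta_i(\mathcal K)\Psi$.

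The operator $T$ commutes with $\mathcal K$. Write $W=\sum_dW_d$, where $W_d$ changes $\mathcal K$ by $d$. There are $O(LP)$ terms, all with $|d|\le2P$, and

$$W-\sum_i\vartheta_iW\vartheta_i=\frac12\sum_{d,i}W_d\,[\vartheta_i(\mathcal K+d)-\vartheta_i(\mathcal K)]^2 .$$

Only states with $\mathcal K\le2\Lambda$ contribute, and on them $\|W_d\|\lesssim\Lambda\ln R$ by (4). The localization error is therefore $O(LP^3\Lambda^{-1}\ln R)=O(L\eta)$.

On $\Psi_1$ use (5). On $\Psi_2$ use $W\ge0$, $T\ge\frac2\pi\mathcal K$ and $E_*\ll\Lambda$. This gives

$$\langle T+W-E_*\rangle_\Psi\ge\tfrac12\langle\mathcal E\rangle_{\Psi_1}+\tfrac12\langle\mathcal K\rangle_{\Psi_2}-CL\eta. \tag{11}$$

To treat $D$, put $\Psi'=\Psi-\Psi_1$. It is supported on $\mathcal K\ge\Lambda/2$. Since $1-\vartheta_1\le\vartheta_2$,

$$\|\mathcal K^{1/2}\Psi'\|\le\|\mathcal K^{1/2}\Psi_2\|,\qquad \|\mathcal K^{1/2}\Psi_1\|\,\|\Psi'\|\le\sqrt2\,\|\mathcal K^{1/2}\Psi_2\| .$$

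Now (3), with $\sum1/|\kappa|\lesssim L\ln R$, yields

$$|\langle D\rangle_\Psi-\langle D\rangle_{\Psi_1}|\lesssim\big[L\ln R\;\langle\mathcal K\rangle_{\Psi_2}\big]^{1/2}.$$

Bound $\langle D\rangle_{\Psi_1}$ by (5) and Lemma 4. Completing the squares against the two positive terms of (11) proves (10).

Taking $\delta=0$ and $m=\sqrt\eta$ in (9) and (10) shows that $e(0)=e_*+O(\eta)$.

Now define $\mu$ by $\lambda\chi(\mu)=1$, and put $t=\ln(1/\mu R)$. Since $K_0(e^{-t})=t+O(1)$, this equation reads

$$t-\sqrt{\frac{2\pi t}{Ng}}=\frac N2\ln\frac1\lambda+O(1).$$

Hence

$$\mu\asymp R^{-1}\lambda^{N/2}e^{-\sqrt{\pi\ln(1/\lambda)/g}}. \tag{12}$$

In the stated range of $\lambda$ we have $\mu R\to0$ and $\mu\ge R^{-7/6-o(1)}\gg\sqrt\eta$. Every fixed multiple of $\mu$ is therefore admissible for large $R$.

In (9) take $m=\mu/J$ and $\delta=c'\lambda m\sqrt{\chi(m)}$, with $c'$ small. By (6), $\delta\le1/R$ and

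$$F(\delta)-F(0)\le-(c''J^{1/N}-C)\,m^2 .$$

A large fixed $J$ gives $E_{\rm cond}\gtrsim\mu^2$.

In (10) take $m=J\mu$. For large $J$ and small $c_0$, inequality (6) makes the $\delta^2$ term at most half the elastic energy. Thus

$$F(\delta)-F(0)\ge\frac{N\delta^2}{4\pi\lambda}-C\frac{\delta\mu}{\sqrt\lambda}-C\eta\qquad(\delta\le1/R). \tag{13}$$

For $\delta>1/R$, bound $e(\delta)$ below by dropping the interaction, and bound $e(0)$ above with the Fermi sea. This gives

$$F(\delta)-F(0)\ge\delta^2\Big(\frac N{2\pi\lambda}-C\ln R\Big)>0,$$

so no minimizer lies in this range.

Inequality (13) now gives $E_{\rm cond}\lesssim\mu^2$. At a minimizer its right side is at most $-c\mu^2$, which forces $\delta_*\asymp\mu\sqrt\lambda$. Substituting (12) completes the proof. ∎

### B. LDA and Hartree–Fock

In the lattice LDA the exchange-correlation energy is a sum of functions of the site occupations. As in Ref. [1], we keep the two atoms of the cell equivalent. The occupations then equal $N/2$ for every $\delta$, so the Hartree and exchange-correlation energies are constant. What remains is the Hückel energy,

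$$-\frac N\pi\Big[1+\frac{\delta^2}2\Big(\ln\frac4\delta-\frac12\Big)+O(\delta^4\ln\delta)\Big].$$

Minimizing with the elastic term gives the familiar result $\delta_{\rm LDA}\sim4e^{-1-1/\lambda}$.

By RHF we mean minimization over real, period-two, particle–hole symmetric determinants with the same orbitals for all flavors. The instability of symmetric RHF solutions is a classical observation [16]. We need a quantitative version.

**Theorem 2.** For $R\ge R_0$ and $\lambda\le1$, every RHF minimizer has $\delta_{\rm RHF}\gtrsim\lambda/R$.

*Proof.* Such a determinant is specified by functions $X,Y$ on $(0,\pi/2)$ with $X^2+Y^2=1$. For odd $r$,

$$\langle c^\dagger_{x\alpha}c_{x+r,\alpha}\rangle=\frac1\pi\int[X\cos kr+(-1)^xY\sin kr]\,dk .$$

For even $r\ne0$ this expectation vanishes. Up to a constant, the energy per atom is

$$F_{\rm HF}=\frac{N\delta^2}{2\pi\lambda}-\frac N\pi\int(X\cos k+\delta Y\sin k)\,dk-\frac N{2\pi^2}\big[\langle X,\mathcal V_+X\rangle+\langle Y,\mathcal V_-Y\rangle\big],$$

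where

$$\mathcal V_\pm(k,k')=\tfrac12[v(k-k')\pm v(k+k')],\qquad v(p)=\tfrac12[\hat V(p)-\hat V(\pi-p)].$$

Being a mixture of periodized Gaussians, $\hat V$ decreases on $(0,\pi)$. So does $v$, and $v(\pi-p)=-v(p)$. Consequently

$$0\le\mathcal V_\pm(k,k')\le v(k-k').$$

We may therefore take $X,Y\ge0$ at a minimizer. Optimizing $\delta$ gives $\delta=\lambda d$, with $d=\int Y\sin k\,dk$.

Let $F_{\rm met}$ be the energy of the metallic state $X=1$, $Y=0$, $\delta=0$. Put $\kappa=\pi/2-k$ and $m=e^{-t}/R$. Consider the trial state with $\delta=0$, $Y=m/\kappa$ on $m\le\kappa\le1/R$, and $Y=0$ elsewhere. Since $1-X\le Y^2$, its three energy changes are bounded as follows.

- The kinetic cost is $O(m^2t)$.
- On the support of $Y$, $(\mathcal V_+1)(k)=\int_0^\kappa v\lesssim\kappa(1+t)$. The $\mathcal V_+$ term therefore costs $O(m^2t(1+t))$.
- On the same set, $\mathcal V_-\gtrsim\ln[1/(R\max(\kappa,\kappa'))]$. The $\mathcal V_-$ term therefore gains at least $cm^2t^3$.

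A large fixed $t$ gives $\min F_{\rm HF}\le F_{\rm met}-cR^{-2}$.

Conversely, $\int|v|\lesssim1/R$ implies

$$\langle Y,\mathcal V_-Y\rangle\lesssim\frac1R\int Y^2dk\le\frac1R\Big[d+2\int(1-X)\cos k\,dk\Big].$$

For large $R$ the last integral is absorbed by the kinetic cost. The $\mathcal V_+$ term cannot fall below its metallic value, because $0\le X\le1$. At a minimizer, then,

$$-cR^{-2}\ge F_{\rm HF}-F_{\rm met}\ge-Cd/R-Cd^2 .$$

Hence $d\gtrsim1/R$, and $\delta_{\rm RHF}=\lambda d\gtrsim\lambda/R$. ∎

### C. Comparison

Table I collects the results for the carbon chain. We may take $c_0\le1/4$, so that $1/R\ge e^{-1/(4\lambda)}$. In the range of Theorem 1, and for large $R$, we then have

$$\frac{\delta_*}{\delta_{\rm LDA}}\ge e^{1/(2\lambda)},\qquad \frac{\delta_{\rm RHF}}{\delta_*}\gtrsim\lambda^{-3/2}.$$

**Table I.** Bond alternation of the carbon chain ($N=4$).

| Method | $\delta$, present work | Published $r_{\rm single}-r_{\rm triple}$ |
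|---|---|---|
| LDA | $\sim4e^{-1-1/\lambda}$ | 0.040 Å [1] |
| Correlated | $\asymp R^{-1}\lambda^{5/2}e^{-\sqrt{\pi\ln(1/\lambda)/g}}$ | 0.151 Å [1]; 0.136(2) Å [2] |
| RHF | $\gtrsim\lambda/R$ | 0.186 Å [1] |

The proof suggests why the methods differ. The Coulomb tail suppresses fluctuations of the total charge and leaves the other $N-1$ density modes free. This makes $\chi(m)$ grow roughly as $m^{-2/N}$. A local functional sees a uniform density and misses the enhancement. RHF errs in the other direction, producing bond order even in a rigid lattice.

The power of $\lambda$ depends on the band degeneracy but not on $g$. It is $5/2$ for carbon. For a single band it is $3/2$, the power predicted for spin-Peierls chains [8].

## IV. Conclusions

For the two-band Pariser–Parr–Pople chain with a large Ohno radius, we have determined the correlated bond alternation and condensation energy up to constant factors, at any strength of the Coulomb tail. In this regime the ordering LDA < correlated < RHF, found numerically in Ref. [1], is a theorem, and both approximations fail by unbounded factors.

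Real carbon has $R$ of order one, so these results do not supply a new numerical bond length. The model assumes classical nuclei and a two-atom cell. It omits Hund's exchange and the dependence of the repulsion on the distortion. The proof does not cover $\lambda\to0$ at fixed $R$. It also does not cover the boron–nitrogen chain of Ref. [1], whose ionic potential breaks the symmetry used in Lemma 2.

## References

1. A. Abdurahman, A. Shukla, and M. Dolg, arXiv:cond-mat/0201070 (2002).
2. E. Mostaani, B. Monserrat, N. D. Drummond, and C. J. Lambert, arXiv:1601.04324 (2016).
3. G. Dumont *et al.*, arXiv:1002.1825 (2010).
4. T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).
5. E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).
6. V. Mastropietro, arXiv:cond-mat/0111164 (2001).
7. B. Horovitz and J. Sólyom, Phys. Rev. B **32**, 2681 (1985).
8. M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).
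9. W. Chen, A. V. Andreev, A. M. Tsvelik, and D. Orgad, arXiv:0807.1936 (2008).
10. H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).
11. K. Ohno, Theor. Chim. Acta **2**, 219 (1964).
12. T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).
13. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
14. D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); J. von Delft and H. Schoeller, Ann. Phys. (Leipzig) **7**, 225 (1998).
15. E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001).
16. J. Čížek and J. Paldus, J. Chem. Phys. **47**, 3976 (1967).
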